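\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak g}
\def\t{\mathfrak t}
\def\M{\mathcal M}
\def\p{\partial}
\def\tr{\mathop{\rm tr}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}
\numberwithin{equation}{section}

\begin{document}

\noindent{\LARGE\bf Compatible Lie brackets and cohomology of twisted truncated current algebras}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1cm\noindent{\bf Abstract}

For a diagram automorphism $\sigma$ of a simple Lie algebra $\g$, the cohomology of the algebra $\g[z]^{\sigma}/z^N$ is computed for all $N$ not divisible by the order of $\sigma$. This is the case left open in the twisted strong Macdonald theorem. For $N\equiv1$ the algebra is a singular member of a pencil of compatible Lie brackets. The cohomology is constant along the pencil for the classical involutions, while for $E_6$ and for triality its dimension doubles at the singular member. A cohomological counterpart of the Koornwinder--Macdonald constant term identity is also obtained.

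\vskip1cm
\centerline{\Large\bf Introduction}
\medskip

A pencil of compatible Lie brackets is a family $[\cdot,\cdot]_u=[\cdot,\cdot]_1+u[\cdot,\cdot]_2$ all of whose members satisfy the Jacobi identity. Odesskii and Sokolov \cite{OS} obtain such pencils on spaces of quasi-periodic $\g$-valued functions by splitting the pointwise commutator along two scalar functions $\mu_1,\mu_2$. The member $[\cdot,\cdot]_u$ is the algebra of functions modulo $\mu_2-u\mu_1$, and generically it is a sum of copies of $\g$. The Casimir elements of the summands are rearranged into expressions polynomial in $u$, whose degrees obey a sum rule of Gelfand and Zakharevich \cite{GZ}.

Pencils of this kind also occur in Lie algebra cohomology. For $\mu_1=1$, $\mu_2=z^N$ the pencil joins $\g^{\oplus N}$ to $\g[z]/z^N$. The strong Macdonald conjecture of Hanlon \cite{H1} and Feigin \cite{Fe} describes the cohomology of the latter algebra. In particular, it says that the Betti numbers are constant along the pencil, which is Hanlon's property M \cite{H2}. The conjecture was proved by Fishel, Grojnowski and Teleman \cite{FGT}. Slofstra \cite{Sl} extended their theorem to standard parahoric subalgebras of twisted loop algebras; see also \cite{FT}. He computed $H^*(\g[z]^\sigma/z^N)$ for $N$ divisible by the order of $\sigma$, and found that it is again an exterior algebra with property M. Two questions are stated as open in the introduction of \cite{Sl}:
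\begin{itemize}
\item to find $H^*(\g[z]^\sigma/z^N)$ when $N$ is not divisible by the order of $\sigma$;
\item to find a Lie algebra analogue of the constant term identity for Koornwinder--Macdonald polynomials.
\end{itemize}
We know of no later work that answers either of them.

In this paper we solve the first problem completely. The answer is not always the expected one: for $E_6$ and for triality the cohomology has a generator of even degree and is not an exterior algebra. The same method gives an answer to the second question.

In Section 1 we construct the pencil and state the main theorem. To see the idea of the proof, let $I$ be a basic invariant of $\g$. The Casimir functions of a generic member are the values of $I(f(z))$ at the roots of $\mu_2-u\mu_1$. At the singular member the roots merge. We work with the coefficients of the series $I(f(z))$. The coefficients and their differentials form a small complex with a differential linear in $u$. We have to show that this complex computes the cohomology.

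In Section 2 we represent cohomology classes by invariant differential forms. The method is that of \cite{FGT,Sl}, and it rests on Teleman's form of the Nakano identity \cite{Te}. We need it for more general coefficient modules, so a complete proof is included.

In Section 3 we find all these forms. A count of degrees, resembling the sum rule in \cite{OS}, shows that the coefficients of the Casimir functions suffice for the classical involutions. In the other cases exactly one more invariant is needed.

In Section 4 we compute the cohomology of the small complex. Section 5 is devoted to the second question.

\section{Compatible Lie brackets related to twisted current algebras}

Let $\g$ be a complex simple Lie algebra and $\sigma$ a diagram automorphism of order $k$. Denote by $\g_n$ the eigenspace of $\sigma$ with eigenvalue $\zeta^n$, $\zeta=e^{2\pi i/k}$. The subalgebra $\g_0$ is simple. Put
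$$
L=\bigoplus_{n\in\Z}L_n,\qquad L_n=\g_nz^n,\qquad P=L_{\ge0},\qquad Q_N=P/L_{\ge N}.
$$
Thus $Q_N=\g[z]^\sigma/z^N$. Its cohomology has a second grading, the {\it weight}, in which linear forms on $L_n$ have weight $n$. By the Hochschild--Serre theorem,
$$
H^*(Q_N)\cong H^*(\g_0)\otimes H^*(Q_N,\g_0),
$$
so it suffices to find the relative cohomology. We write
$$
N=km+r,\qquad 0<r<k,\qquad N\ge 2 .
$$
The value $r=2$ occurs only for triality.

The algebra $Q_N$ is the member $u=0$ of the family
$$
{\cal G}_u=P/(z^{km}-u)L_{\ge r}.
$$
Let $V=L_0\oplus\dots\oplus L_{N-1}$. If $r=1$, then for $X,Y\in V$ there is a unique decomposition
$$
[X,Y]=[X,Y]_1+z^{km}[X,Y]_2,\qquad [X,Y]_1\in V,\quad [X,Y]_2\in V\cap L_{\ge1}.
$$
This is a polynomial version of the construction in \cite{OS}. Pencils attached to periodic automorphisms are also studied in \cite{PY}.

{\bf Lemma 1.} {\it Let $r=1$. The brackets $[\cdot,\cdot]_{1,2}$ are compatible, and $(V,[\cdot,\cdot]_u)\cong{\cal G}_u$. For $u\ne0$ this algebra is isomorphic to $\g_0\oplus\g^{\oplus m}$.}

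{\bf Proof.} The space $V$ is complementary to the ideal $(z^{km}-u)L_{\ge1}$, and $[X,Y]\equiv[X,Y]_u$ modulo this ideal. For $u\ne0$, evaluate at $z=0$ and at one root of $z^{km}=u$ from each orbit of multiplication by $\zeta$. This embeds ${\cal G}_u$ into $\g_0\oplus\g^{\oplus m}$, and the dimensions agree. $\blacksquare$

Choose basic invariants $I_1,\dots,I_\ell$ of $\g$ that are eigenvectors of $\sigma$. To each of them we attach its degree $d_i$ and an integer $w_i$ such that $I_i(\sigma x)=\zeta^{w_i}I_i(x)$, as follows.
$$
\begin{array}{c|c|c|l|c}
\g&k&r&\hbox{pairs }(d_i,w_i)&\gamma\\ \hline
A_{2n}&2&1&(d,d),\ 2\le d\le 2n+1&\\
A_{2n-1}&2&1&(d,d),\ 2\le d\le n;\quad (d,d+2),\ n<d\le 2n&\\
D_n&2&1&(2j,4j-2),\ 1\le j<n;\quad (n,2n-1)&\\ \hline
E_6&2&1&(2,2),(5,7),(6,8),(8,12),(9,13),(12,18)&3\\
D_4&3&1&(2,3),(4,7),(4,8),(6,12)&2\\
D_4&3&2&(2,6),(4,10),(4,11),(6,15)&2
\end{array}
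$$
We call the first three rows {\it classical} and the others {\it exceptional}. Put $w_i'=w_i$ if $r=1$, and $(w_1',\dots,w_4')=(3,10,8,15)$ in the last row. Introduce odd variables
\begin{equation}\label{gens}
x_{i,w},\qquad w\equiv w_i \bmod k,\qquad w_i'\le w<w_i+km,
\end{equation}
of degree $2d_i-1$ and weight $(d_i-1)km+w$.

{\bf Theorem 1.} {\it {\rm(a)} In the classical cases $H^*(Q_N,\g_0)$ is the exterior algebra on the variables {\rm(\ref{gens})}.

{\rm(b)} In the exceptional cases, delete from {\rm(\ref{gens})} the variable with $d_i=2\gamma$ and $w=km+2\gamma r$. If $r=1$, adjoin an odd variable $x$ of degree $2\gamma-1$ and weight $(\gamma-1)N+1$. Let $\Lambda$ be the exterior algebra on the resulting set. Then
$$
H^*(Q_N,\g_0)\cong\Lambda\otimes\C[y]/(y^2),
$$
where $y$ has degree $2\gamma$ and weight $\gamma N$.}

Together with \cite{Sl}, this gives $H^*(Q_N)$ for all $\g$, $\sigma$ and $N$. Comparison with Lemma 1 yields

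{\bf Corollary.} {\it Let $r=1$. In the classical cases the Betti numbers of ${\cal G}_u$ do not depend on $u$. For $E_6$ and for triality, $\dim H^*({\cal G}_0)=2\dim H^*({\cal G}_u)$ for $u\ne0$.}

{\bf Example.} For $E_6$ and $N=3$ the odd generators have degrees $3$, $5$, $9$, $15$, $17$, $23$ and weights $4$, $7$, $15$, $26$, $29$, $40$. The class $y$ has degree $6$ and weight $9$. The product of all generators has degree $78=26+52$ and weight $130=26+2\cdot52$, as the volume form on $L_1\oplus L_2$ must.

\section{Harmonic cocycles}

In this section $\sigma$ may be trivial and $r$ is any nonnegative integer. Let $\langle X,Y\rangle$ be the constant term in $z$ of the Killing form. A $\sigma$-stable compact form of $\g$ gives an antilinear anti-involution $X\mapsto X^*$ of $L$ that exchanges $L_n$ and $L_{-n}$. The Hermitian form $(X,Y)=\langle X,Y^*\rangle$ is positive definite. We write $X=X_-+X_0+X_+$ according to the sign of the degree, and $J=z\,d/dz$.

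Let $W=\oplus W_n$ be a graded $L$-module with finite-dimensional components. Suppose that it has a positive Hermitian form for which the $W_n$ are mutually orthogonal and $X^*$ is adjoint to $X$. Let $\pi$ be the projection of $W$ onto $E=W_{\le-r}$. Then $P$ acts on $E\cong W/W_{>-r}$ by the operators $\pi X$. We assume that for all $n>0$, $X\in L_n$, $Y\in L_{-n}$
\begin{equation}\label{trace}
\sum_{j=r}^{r+n-1}\tr_{W_{-j}}(YX)=\sum_{j=1}^{n}\tr_{L_{-j}}(\ad Y\ad X).
\end{equation}

{\bf Lemma 2.} {\it Condition {\rm(\ref{trace})} holds for $W=L$ and any $r$.}

{\bf Proof.} The element $[X,Y]\in\g_0=[\g_0,\g_0]$ has trace zero on each $L_j$. Hence
$$\tr_{L_{-j}}(\ad Y\ad X)=\tr_{L_{n-j}}(\ad X\ad Y)=\tr_{L_{n-j}}(\ad Y\ad X).$$
So the summand has period $n$ in $j$. $\blacksquare$

Choose a homogeneous orthonormal basis $X_a$ of $L_{>0}$, with degrees $n_a$, and put $Y_a=X_a^*$. We identify $Y\in L_{<0}$ with the linear form $\langle Y,J\,\cdot\,\rangle$ on $L_{>0}$. Then the elements $\xi_a=Y_a/n_a$ form the basis dual to $X_a$. Put
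$$
C=\Lambda(L_{<0})\otimes S(E).
$$
The cohomology $H^*(P,\g_0;S(E))$ is, by definition, that of the Chevalley--Eilenberg differential $\p$ on $C^{\g_0}$.

For $X\in P$ and $v\in W_{>-r}$, define an even derivation $\nabla(X)$ and an odd derivation $R(v)$ of $C$ by
$$
\nabla(X)Y=[X,Y]_-,\quad \nabla(X)p=\pi Xp,\qquad R(v)Y=\pi Yv,\quad R(v)p=0,
$$
where $Y\in L_{<0}$ and $p\in E$. Thus $\nabla$ is the natural action of $P$ on $\Lambda(L/P)\otimes S(E)$. Let $\Omega\subset C^{\g_0}$ be the subalgebra annihilated by all $\nabla(X)$ and $R(v)$.

{\bf Theorem 2.} {\it Under condition {\rm(\ref{trace})}, the algebra $\Omega$ consists of cocycles and maps isomorphically onto $H^*(P,\g_0;S(E))$.}

{\bf Proof.} First of all,
$$
\p=\sum_a\xi_a\nabla(X_a).
$$
This is clear on $E$. If $f_{ab}^c$ are the structure constants of $L_{>0}$, the right-hand side sends $Y_c$ to $-\sum f_{ab}^c\,n_b\,\xi_a\xi_b=-\frac12n_c\sum f^c_{ab}\,\xi_a\xi_b$, as required.

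Give $C$ the Fock metric in which the $Y_a$ are orthogonal and $\|Y_a\|^2=n_a$. The adjoint of multiplication by $\xi_a$ is the contraction $\iota_a=\p/\p Y_a$. For $Y\in L_{<0}$ put $\nabla(Y)=\nabla(Y^*)^\dagger$. This is the derivation with
$$
\nabla(Y)Y'=J^{-1}[Y,JY'],\qquad \nabla(Y)p=Yp .
$$
Now $\nabla$ is defined on all of $L$, and $\p^\dagger=\sum\nabla(Y_b)\iota_b$. Let $v_j$ be a homogeneous orthonormal basis of $W_{>-r}$. We shall prove that on $C^{\g_0}$
\begin{equation}\label{lap}
\p\p^\dagger+\p^\dagger\p=\square+\sum_jR(v_j)^\dagger R(v_j),\qquad
\square=\sum_a\frac1{n_a}\nabla(X_a)^\dagger\nabla(X_a).
\end{equation}
All sums below are finite on each vector. The components of $C$ with fixed symmetric degree and fixed degree in $z$ are finite-dimensional, so (\ref{lap}) implies the theorem.

We have $\p^\dagger\p=\square-\sum\nabla(Y_b)\xi_a\iota_b\nabla(X_a)$. Move $\xi_a$ to the left and $\iota_b$ to the right, using
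$$
[\nabla(Y_b),\xi_a]=\sum_c([X_c,Y_b],X_a)\,\xi_c,\qquad
[\iota_b,\nabla(X_a)]=\sum_c([X_a,Y_c],Y_b)\,\iota_c .
$$
The two terms with one commutator are $\sum\xi_a\nabla([X_a,Y_b]_\pm)\iota_b$. The term with two commutators is $-\sum\xi_a\iota_b\sum_{0<j<n_a}\tau_j(a,b)$, where
$$\tau_j(a,b)=\tr_{L_{-j}}(\ad Y_b\ad X_a)$$
if $n_a=n_b$, and $\tau_j(a,b)=0$ otherwise. Therefore
\begin{equation}\label{lap2}
\p\p^\dagger+\p^\dagger\p=\square+\sum_{a,b}\xi_a\Big(\Theta(X_a,Y_b)+\nabla([X_a,Y_b]_0)+\sum_{0<j<n_a}\tau_j(a,b)\Big)\iota_b,
\end{equation}
where $\Theta(X,Y)=[\nabla(X),\nabla(Y)]-\nabla([X,Y])$.

On $\g_0$-invariant vectors we may replace $\nabla(h)\iota_b$, $h\in\g_0$, by
$$[\nabla(h),\iota_b]=-\sum_c([h,Y_c],Y_b)\iota_c.$$
So the middle term in (\ref{lap2}) becomes $\sum\xi_a\iota_b\,\tau_{n_a}(a,b)$.

The derivation $\Theta$ is a sum $\Theta'+\Theta''$ of parts acting on $\Lambda(L_{<0})$ and on $S(E)$. For $Z\in L$ and $Y\in L_{<0}$ the definitions give $\nabla(Z)Y-\nabla(Y)Z_-=[Z,Y]_-$. Hence
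$$
\Theta'(X,Y)Y'-\Theta'(X,Y')Y=\big([X,[Y,Y']]+[[X,Y'],Y]-[[X,Y],Y']\big)_-=0 .
$$
Since the $\iota_b$ anticommute, it follows that $\sum_b\Theta'(X,Y_b)\iota_b=0$.

Finally, $\Theta''(X,Y)p=\pi Y(1-\pi)Xp$. Let $p_c$ be a homogeneous orthonormal basis of $E$. Then $R(v_j)=\sum(v_j,X_bp_c)\,p_c\iota_b$, and
\begin{align*}
\sum\xi_a\Theta''(X_a,Y_b)\iota_b&=\sum\big((1-\pi)X_ap_{c'},X_bp_c\big)\,\xi_a\,p_c\,p_{c'}^\dagger\,\iota_b\\
&=\sum_jR(v_j)^\dagger R(v_j)-\sum_{a,b}\xi_a\iota_b\sum_c\big((1-\pi)X_ap_c,X_bp_c\big).
\end{align*}
The last inner sum vanishes unless $n_a=n_b$, in which case it is the left-hand side of (\ref{trace}) for $X=X_a$, $Y=Y_b$. It therefore cancels $\sum_{j=1}^{n_a}\tau_j(a,b)$. This proves (\ref{lap}). $\blacksquare$

\section{Structure of Casimir functions and invariant forms}

We return to the setting of Section 1 and take $W=L$. In this section $P$ and the spaces $L_{\ge j}$ are completed in $z$, and all functions and linear forms on them depend on finitely many coordinates.

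Put $\M=L_{\ge r}$. The pairing $\langle\cdot,\cdot\rangle$ identifies $S(E)$ with the ring of polynomial functions of $f\in\M$. At the point $f$ the operator $R(v)$ is the contraction with $[v,f]$. Hence $\Omega$ consists of the $P$-equivariant polynomial maps $\alpha:\M\to\Lambda(L/P)$ such that
$$
\alpha(f)\in\Lambda K_f,\qquad K_f=\big(L_{\ge1}/[L_{>-r},f]\big)^*\subset L/P .
$$
Each such map factors through some $\M/L_{\ge n}$. On this space $P$ acts through a connected algebraic group without nontrivial characters, because $\g_0$ is semisimple.

Let $G_i$ be the gradient of $I_i$. For $w\equiv w_i\bmod k$ define $S_{i,w}$ and $\theta_{i,w}$ by
$$
I_i(f(z))=\sum_wS_{i,w}(f)\,z^w,\qquad \theta_{i,w}(f)=z^{-w}G_i(f)\bmod P .
$$
The gradient is equivariant and $[G_i(f),f]=0$, so both belong to $\Omega$. The differential $dS_{i,w}(f)$ is the class of $z^{-w}G_i(f)$ in $\M^*=L/L_{>-r}$. For $r=1$ it equals $\theta_{i,w}(f)$.

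In the exceptional cases there is one more invariant. The space $\g_r$ is the $26$-dimensional module of $F_4$ or the $7$-dimensional module of $G_2$, and it carries an invariant form of degree $\gamma$. Let $\varphi(f)$ be the value of this form on the coefficient of $z^r$ in $f$. Then $\varphi\in\Omega$, and $d\varphi\in\Omega$ if $r=1$. (For $E_6$, the existence of $\varphi$ reflects one of Helgason's exceptions \cite{He}: not all invariants of $\g_1$ are restrictions of invariants of $\g$.)

We form two lists:
\begin{itemize}
\item the {\it even list} consists of the $S_{i,w}$ with $w\ge w_i$, together with $\varphi$ in the exceptional cases;
\item the {\it odd list} consists of the $\theta_{i,w}$ with $w\ge w_i'$, together with $d\varphi$ in the exceptional cases with $r=1$.
\end{itemize}

{\bf Theorem 3.} {\it The algebra $\Omega$ is the free supercommutative algebra generated by the two lists.}

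The proof uses two lemmas. Call the lists {\it independent at $f$} if the differentials of the even list, and also the values of the odd list, are linearly independent at $f$.

{\bf Lemma 3.} {\it The lists are independent at a point $e\in\M$ where all homogeneous $P$-invariant polynomials of positive degree vanish.}

{\bf Proof.} Put $c_j=k$ if the simple root $\alpha_j$ is fixed by $\sigma$, and $c_j=r$ otherwise. Extend this to a linear function $c$ on the roots. For suitably scaled simple root vectors $e_j$, the element
$$
e=\sum_j z^{c_j}e_j
$$
belongs to $\M$. The cocharacter $\rho^\vee$ of $\g_0$ contracts $e$ to zero, which gives the assertion about invariants.

Introduce a bigrading of $L$ in which an element of $L_n$ of root $\alpha$ (possibly $\alpha=0$) has bidegree $({\rm ht}\,\alpha,\,n-c(\alpha))$. Then $e$ has bidegree $(1,0)$. Since $e$ is regular, $G_i(e)\neq0$ by Kostant's theorem \cite{Ko}. The element $z^{-w}G_i(e)$ has bidegree $(d_i-1,-w)$, and $d\varphi(e)$ has bidegree $(\gamma-1,-\gamma r)$. By the table, all these bidegrees are distinct. So it suffices to check that each element of the lists gives a nonzero vector.

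Let $z^{\nu_i}$ be the lowest power of $z$ in $G_i(e)$. Then $\nu_i=c(\alpha)$ for some root $\alpha$ of height $d_i-1$. We need
$$
\nu_i+r\le w_i,\qquad \nu_i<w_i' .
$$
For $r=1$ the two inequalities coincide.

In type $A$ we take $I=\tr x^d$, so that $G(e)$ is proportional to $e^{d-1}$. For $A_{2n}$ we have $\nu=d-1$. For $A_{2n-1}$ only the middle node is fixed, whence $\nu=d-1$ for $d\le n$ and $\nu=d$ for $d>n$.

In type $D_n$ with $k=2$, the operator $e$ has a Jordan chain of length $2n-1$ in the vector representation. Its two middle steps carry $z$ and the others carry $z^2$. So $\nu\le4j-3$ for $\tr x^{2j}$. For the Pfaffian, $\nu\le2(n-1)$ because all $c_j\le2$.

In type $E_6$ the invariant of degree $2$ has $\nu=1$. The roots of heights $4,7,8,11$ have $c\le6,10,11,16$, respectively. The only root of height $5$ with $c>7$ is $\alpha_2+\alpha_3+2\alpha_4+\alpha_5$, in Bourbaki's numbering. Its root vector does not commute with $e$, so $\nu\le7$ for the invariant of degree $6$.

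For triality, $\nu=r$ in degree $2$, $\nu=2r+3$ in degree $4$, and $\nu=3r+6$ in degree $6$. In all cases the required inequalities hold.

It remains to check that $d\varphi(e)\ne0$. This is clear for a nondegenerate quadratic form. For $E_6$, the nodes moved by $\sigma$ generate a subalgebra $sl_3\oplus sl_3$. It meets $\g_1$ in a copy of $sl_3$ containing a Cartan subspace of $\g_1$. Hence the cubic form restricts to a nonzero multiple of the determinant on this copy. The coefficient of $z$ in $e$ is a regular nilpotent element of it, and there the determinant has nonzero differential. $\blacksquare$

Let $\t$ be the Cartan subalgebra of the pinning preserved by $\sigma$, except in type $A_{2n}$, where we take a Cartan subalgebra contained in $\g_1$. Put $\t_{\ge j}=L_{\ge j}\cap\t((z))$. A point of $\t_{\ge r}$ is called {\it very general} if its coordinates are algebraically independent over a countable field containing the coefficients of all polynomials under consideration.

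{\bf Lemma 4.} {\it The orbits that meet $\t_{\ge r}$ are dense in each $\M/L_{\ge n}$. At a very general $f\in\t_{\ge r}$, the differentials of the even list span $(\M/[P,f])^*$, and the odd list spans $K_f$.}

{\bf Proof.} The roots vanishing on $\t\cap\g_r$ are fixed by $\sigma$, and their root vectors lie in $\g_0$. (In type $A_{2n}$ there are no such roots.) Let $n_0$ be the number of positive roots of this kind, and $n_1$ the number of the other positive roots. The series $\alpha(f)$ has order $k$ for a root of the first kind and order $r$ for a root of the second kind. Looking at the sums of root spaces of the two kinds separately, we get
\begin{equation}\label{split}
\M=[P,f]\oplus\t_{\ge r},\qquad L_{\ge1}=[L_{>-r},f]\oplus\t_{\ge1}.
\end{equation}
The first equality gives the density. By Lemma 3 and density, the lists are independent at $f$. It remains to count.

Put ${\cal O}=\C[[z^k]]$, and consider the map
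$$
\Phi: L\cap\t((z))\to\bigoplus_i z^{w_i}\C((z^k)),\qquad \Phi(v)=\big(dI_i(f)\,v\big)_{i=1}^{\ell}.
$$
It is linear over $\C((z^k))$. The Jacobian of $I_1,\dots,I_\ell$ on $\t$ is proportional to the product of the positive roots. At $f$ it has order $\kappa=rn_1+kn_0$ in $z$.

Let $s_j$ be the sum of the degrees of a homogeneous ${\cal O}$-basis of $\t_{\ge j}$. With respect to the lattices $\t_{\ge r}$ and $\oplus\, z^{w_i}{\cal O}$, the determinant of $\Phi$ has order $\kappa+s_r-\sum w_i$ in $z$. The forms $dS_{i,w}(f)$, $w\ge w_i$, are the pull-backs under $\Phi$ of the coordinates on the second lattice, and they are linearly independent. So their span has codimension
\begin{equation}\label{count}
\frac1k\Big(\sum_iw_i-\kappa-s_r\Big)
\end{equation}
in $(\t_{\ge r})^*$. The numbers involved are as follows.
$$
\begin{array}{c|c|c|c|c}
&\sum w_i&\kappa&s_r&(\ref{count})\\ \hline
A_{2n}&2n^2+3n&2n^2+n&2n&0\\
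A_{2n-1}&2n^2+3n-1&2n^2&3n-1&0\\
D_n&2(n-1)^2+2n-1&2(n-1)^2&2n-1&0\\
E_6&60&48&10&1\\
\hbox{triality, }r=1&30&18&9&1\\
\hbox{triality, }r=2&42&27&12&1
\end{array}
$$
In the exceptional cases the missing dimension is supplied by $d\varphi$. This proves the assertion for the even list, and also for the odd list if $r=1$. For $r=2$ the same count, applied to $\t_{\ge1}$ and $\oplus\, z^{w'_i}{\cal O}$, gives codimension $(36-27-9)/3=0$. $\blacksquare$

{\bf Proof of Theorem 3.} Take a finite part of either list, and consider the locus where its differentials (for the even list) or values (for the odd list) are dependent. This locus is closed, conical and $P$-invariant, and it does not contain $e$. A component of codimension one would be defined by a homogeneous invariant, which vanishes at $e$. So the locus has codimension at least two.

Let $h$ be a homogeneous invariant of positive degree. The form $dh(f)$ annihilates $[P,f]$. By Lemma 4, at a very general $f\in\t_{\ge r}$ it is a combination of the differentials of finitely many members $S_1,\dots,S_n$ of the even list. This is an algebraic and $P$-invariant condition. By density it holds wherever the $dS_j$ are independent. Thus $dh=\sum h_j\,dS_j$, where the $h_j$ are regular outside codimension two, hence polynomial. They are invariant by uniqueness, and they have smaller degree than $h$. Euler's formula and induction on the degree show that $h$ is a polynomial in the even list.

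In the same way, Lemma 4 shows that any $\alpha\in\Omega$ is a finite combination of exterior products of members of the odd list. The coefficients are again invariant polynomials. There are no relations, because the lists are independent at $e$. $\blacksquare$

\section{Cohomology of the singular member}

Following Feigin \cite{Fe} (see \cite[\S2]{FGT}), we resolve $Q_N$ by a differential graded Lie algebra. Multiplication by $z^{km}-u$ is a map of $P$-modules $\M\to L_{\ge1}$. Its transpose defines an odd derivation $\delta_u$ of $C$, which is linear in $u$ and anticommutes with $\p$:
$$
(\delta_uY)(f)=\big\langle Y,J\big((z^{km}-u)f\big)\big\rangle,\qquad \delta_uE=0 .
$$
Substitute $Y=z^{-w}G_i(f)$ and use $dI_i(f)f=d_iI_i(f)$ and $dI_i(f)Jf=J\,I_i(f)$. This gives
\begin{equation}\label{delta}
\delta_u\theta_{i,w}=\big((d_i-1)km+w\big)S_{i,w-km}-u\,w\,S_{i,w}.
\end{equation}
In the exceptional cases with $r=1$ we also have
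\begin{equation}\label{delta2}
\delta_u(d\varphi)=-\gamma u\,\varphi .
\end{equation}
By Theorem 3, the subalgebra $\Omega$ is preserved by $\delta_u$.

{\bf Proof of Theorem 1.} Put $\delta=\delta_0$. Give the elements of $L_{-n}\subset E$ degree $2$ and weight $n+km$. Then $\p+\delta$ has degree $1$ and preserves the weight, and the weight spaces of $C$ are finite-dimensional.

Since $z^{km}\M=L_{\ge N}$, the $\delta$-cohomology of $C$ is the subalgebra $\Lambda(L_{\ge1}/L_{\ge N})^*$. Hence $(C^{\g_0},\p+\delta)$ computes the algebra $H^*(Q_N,\g_0)$. Filtering by the symmetric degree and applying Theorem 2, we see that the inclusion of $(\Omega,\delta)$ into this complex is a quasi-isomorphism. So
$$
H^*(Q_N,\g_0)\cong H(\Omega,\delta).
$$
The element $\theta_{i,w}$ has degree $2d_i-1$ and weight $(d_i-1)km+w$. The elements $\varphi$ and $d\varphi$ have the degrees and weights assigned in the theorem to $y$ and $x$.

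By (\ref{delta}), $\delta$ sends the $\theta_{i,w}$ with $w\ge w_i+km$ to nonzero multiples of the generators $S_{i,w'}$, $w'\ge w_i$. Each of these generators is obtained exactly once. The quotient of $\Omega$ by all these pairs is therefore quasi-isomorphic to $\Omega$. Denote by $x_{i,w}$ the images of the remaining $\theta_{i,w}$. Their range is (\ref{gens}).

In the classical cases the quotient is the exterior algebra on the $x_{i,w}$, and its differential is zero. This proves (a).

In the exceptional cases the quotient has the further generator $y=\varphi$ and, if $r=1$, the generator $x=d\varphi$, with $\delta x=0$. The element $\delta x_{i,w}$ is a polynomial in $y$. By homogeneity it can be nonzero only if
\begin{equation}\label{res}
d_i=j\gamma,\qquad w=km+j\gamma r
\end{equation}
for some $j$, and then it is a multiple of $y^j$. The table excludes $j=1$. For $j=2$ there is exactly one such variable $x_*$, the one deleted in the theorem. We have
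$$\delta x_*=\big((2\gamma-1)km+w\big)\,\lambda\, y^2,$$
where $\lambda y^2$ is the image in the quotient of the corresponding function $S_{i,2\gamma r}$. In particular, $\lambda$ does not depend on $m$.

We claim that $\lambda\ne0$. Take $m=1$ if $r=1$, and $m=0$ if $r=2$. For this $m$ the table shows that no variable in (\ref{gens}) satisfies (\ref{res}) with $j\ge3$. If $\lambda$ were zero, the differential would vanish, and the finite-dimensional algebra $Q_N$ would have infinite-dimensional cohomology.

For arbitrary $m$, subtract suitable multiples of $y^{j-2}x_*$ from the variables with $j\ge3$, so that they become cocycles. The complex is then the tensor product of $\Lambda$, with zero differential, and of $\C[y]\otimes\Lambda(x_*)$, whose cohomology is $\C[y]/(y^2)$. This proves (b). $\blacksquare$

{\bf Remark 1.} Formula (\ref{delta2}) shows where the jump in the Corollary comes from: $\delta_u$ sends $x$ to $-\gamma uy$, and this pairing disappears at $u=0$. The failure of property M is thus caused by the invariant $\varphi$, which does not come from the Casimir functions of the generic member.

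\section{The Koornwinder--Macdonald constant term}

In this section $\sigma=1$. Let $U$ be a finite-dimensional $\g$-module, and let $\C[U_\infty]$ be the ring of polynomial functions on $U[[z]]$.

{\bf Proposition 1.} {\it Suppose that $\tr_U(XY)$ is the Killing form of $\g$ and that some vector of $U$ has zero stabilizer in $\g$. Then $H^j(\g[z],\g;\C[U_\infty])=0$ for $j>0$.}

{\bf Proof.} Apply Theorem 2 to $W=U^*[z,z^{-1}]$ and $r=0$. Condition (\ref{trace}) is the equality of the two trace forms. As in Section 3, an element of $\Omega$ takes its value at $f\in U[[z]]$ in the exterior algebra of
$$\{Y\in L/P:\ Yf\in U[[z]]\}.$$
The most singular coefficient of such a $Y$ annihilates $f(0)$. So this space is zero for generic $f$. $\blacksquare$

Now let $\g=sp_{2n}$, let $\omega$ be the symplectic form, and put
$$
U=\Lambda^2\C^{2n}\oplus(\C^{2n})^{\oplus4}.
$$
The trace form of $U$ is $(2n-2)+4$ times that of $\C^{2n}$, so it is the Killing form. A generic element of $\Lambda^2\C^{2n}$ has stabilizer $sl_2^{\oplus n}$, and two generic vectors reduce this stabilizer to zero. Thus Proposition 1 applies.

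Write a point of $U$ as $(A,v_1,\dots,v_4)$, where $A$ is an operator self-adjoint for $\omega$. Let $\chi(x)$ be its Pfaffian characteristic polynomial, which is monic of degree $n$ and annihilates $A$. The polynomials
$$
b_{ij}(x)=\chi(x)\,\omega\big(v_i,(x-A)^{-1}v_j\big),\qquad 1\le i<j\le4,
$$
have degree less than $n$. They satisfy
\begin{equation}\label{pl}
b_{12}b_{34}-b_{13}b_{24}+b_{14}b_{23}\equiv0\pmod\chi .
\end{equation}
Indeed, at a simple root of $\chi$ this is the Pl\"ucker relation in the corresponding two-dimensional eigenspace. Let $B\subset\C^{7n}$ be the scheme of tuples $(\chi,b_{ij})$ defined by the $n$ equations (\ref{pl}), and let $B_\infty$ be its arc scheme.

Give the coordinates of $Az^l$ and $v_iz^l$ the weights $tq^l$ and $a_iq^l$, and put $(x)_\infty=\prod_{l\ge0}(1-xq^l)$. By Weyl's integration formula, the Euler characteristic of $H^*(\g[z],\g;\C[U_\infty])$ is $(q)_\infty^n/(t)_\infty^n$ times the constant term of the Koornwinder weight:
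\begin{equation}\label{ct}
\frac{(q)_\infty^n}{2^nn!\,(t)_\infty^n}\ {\rm CT}\prod_{i<j}\prod_{\pm,\pm}\frac{(x_i^{\pm1}x_j^{\pm1})_\infty}{(tx_i^{\pm1}x_j^{\pm1})_\infty}\prod_{i}\prod_\pm\frac{(x_i^{\pm2})_\infty}{\prod_{j=1}^4(a_jx_i^{\pm1})_\infty}.
\end{equation}
Gustafson's formula \cite{Gu} states that (\ref{ct}) equals
\begin{equation}\label{gus}
\prod_{l=1}^n\frac{(t^{n+l-2}a_1a_2a_3a_4)_\infty}{(t^l)_\infty\prod_{i<j}(t^{l-1}a_ia_j)_\infty}.
\end{equation}

{\bf Theorem 4.} {\it The algebra $H^*(sp_{2n}[z],sp_{2n};\C[U_\infty])$ is concentrated in degree zero and is isomorphic to $\C[B_\infty]$. The factors in the denominator of {\rm(\ref{gus})} correspond to its generators, and the factors in the numerator correspond to its relations, which form a regular sequence.}

{\bf Proof.} We use the following theorem of Musta\c{t}\u{a} \cite{Mu}: the jet schemes of a locally complete intersection variety with rational singularities are reduced, irreducible, and of the expected dimension.

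The fibre of $B$ over a polynomial $\chi$ is a product of jet schemes of the quadric cone in $\Lambda^2\C^4$. So all fibres are integral of dimension $5n$, and $B$ is an integral complete intersection of dimension $6n$.

By the first fundamental theorem for $Sp_{2n}$, the invariants of $U$ are generated by the $\tr A^l$ and the $\omega(v_i,A^lv_j)$, hence by the coefficients of $\chi$ and of the $b_{ij}$. Thus $U/\!/Sp_{2n}$ is closed in $B$. Its dimension is $\dim U-\dim sp_{2n}=6n$, so it coincides with $B$. By Boutot's theorem \cite{Bo}, $B$ has rational singularities.

It follows that $\C[B_\infty]$ is a domain defined by a regular sequence. The coefficients of $\chi$ have weights $t^l$, those of $b_{ij}$ have weights $t^{l-1}a_ia_j$, and the equations (\ref{pl}) have weights $t^{n+l-2}a_1a_2a_3a_4$, where $1\le l\le n$. So the Hilbert series of $\C[B_\infty]$ is (\ref{gus}).

The map $U\to B$ is generically smooth and the jet schemes of $B$ are integral, so $\C[B_\infty]$ embeds into $H^0$. By Proposition 1, the Hilbert series of $H^0$ is (\ref{ct}). Gustafson's formula shows that the embedding is onto. $\blacksquare$

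{\bf Remark 2.} The vanishing in Theorem 4 does not depend on Gustafson's formula, but our identification of $H^0$ uses it. So the theorem refines that formula and is not a new proof of it. Invariants of arc spaces in degree zero are studied in \cite{LSS}. In the physics literature, integrals such as (\ref{ct}) appear as half-indices of three-dimensional gauge theories with boundary; see \cite{OkS}.

\begin{thebibliography}{99}
\bibitem{OS} A. V. Odesskii, V. V. Sokolov, Compatible Lie brackets related to elliptic curve, J. Math. Phys. 47 (2006), 013506.
\bibitem{GZ} I. M. Gelfand, I. Zakharevich, Webs, Lenard schemes, and the local geometry of bi-Hamiltonian Toda and Lax structures, Selecta Math. 6 (2000), 131--183.
\bibitem{H1} P. Hanlon, Cyclic homology and the Macdonald conjectures, Invent. Math. 86 (1986), 131--159.
\bibitem{Fe} B. Feigin, Differential operators on the moduli space of $G$-bundles on algebraic curve and Lie algebra cohomologies, in: Special Functions (Okayama, 1990), Springer, 1991.
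\bibitem{H2} P. Hanlon, Some conjectures and results concerning the homology of nilpotent Lie algebras, Adv. Math. 84 (1990), 91--134.
\bibitem{FGT} S. Fishel, I. Grojnowski, C. Teleman, The strong Macdonald conjecture and Hodge theory on the loop Grassmannian, Ann. of Math. 168 (2008), 175--220.
\bibitem{Sl} W. Slofstra, Twisted strong Macdonald theorems and adjoint orbits, arXiv:1105.2971.
\bibitem{FT} E. Frenkel, C. Teleman, Self-extensions of Verma modules and differential forms on opers, Compos. Math. 142 (2006), 477--500.
\bibitem{Te} C. Teleman, Lie algebra cohomology and the fusion rules, Comm. Math. Phys. 173 (1995), 265--311.
\bibitem{PY} D. Panyushev, O. Yakimova, Periodic automorphisms, compatible Poisson brackets, and Gaudin subalgebras, arXiv:2102.10065.
\bibitem{He} S. Helgason, Some results on invariant differential operators on symmetric spaces, Amer. J. Math. 114 (1992), 789--811.
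\bibitem{Ko} B. Kostant, Lie group representations on polynomial rings, Amer. J. Math. 85 (1963), 327--404.
\bibitem{Gu} R. A. Gustafson, A generalization of Selberg's beta integral, Bull. Amer. Math. Soc. 22 (1990), 97--105.
\bibitem{Mu} M. Musta\c{t}\u{a}, Jet schemes of locally complete intersection canonical singularities, Invent. Math. 145 (2001), 397--424.
\bibitem{Bo} J.-F. Boutot, Singularit\'es rationnelles et quotients par les groupes r\'eductifs, Invent. Math. 88 (1987), 65--68.
\bibitem{LSS} A. Linshaw, G. Schwarz, B. Song, Jet schemes and invariant theory, Ann. Inst. Fourier 65 (2015), 2571--2599.
\bibitem{OkS} T. Okazaki, D. J. Smith, Boundary confining dualities and Askey--Wilson type $q$-beta integrals, J. High Energy Phys. (2023).
\end{thebibliography}

\end{document}
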